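\documentclass[reprint,amssymb,amsmath,aps,prd,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}[1]{\mathbf{#1}}

\begin{document}

\title{Reaching the scan rate limit of linear axion haloscopes\\ with a single entangling interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parametric interactions can accelerate a cavity search for axion dark matter, but their rates are limited. Let $\Lambda$ be the ratio of the entangling rate to the cavity loss rate. Matched entangling and swapping interactions enhance the scan rate in proportion to $\Lambda^{2/3}$, and known ways to raise this exponent need additional parametric couplers. Here we show that one entangling interaction, embedded in a passive reciprocal network, gives an enhancement of $(27/4)\Lambda/[\ln\Lambda+O(1)]$. We also prove that this is optimal, including the prefactor, among all stable linear coupled-mode receivers with the same total entangling rate and a nonzero noise floor. For noiseless detection the optimum is twice as large. At the operating point where entanglement and swapping were predicted to give a 15.6-fold enhancement, closed-form bounds guarantee more than 75-fold for an ideal ten-resonator network, and 60-fold when a lossy transmission line is included.
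\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A haloscope converts dark matter axions into photons in a tunable cavity held in a magnetic field \cite{sikivie}. The signal frequency is unknown, so the figure of merit is the rate at which frequencies can be scanned. This rate is set by the visibility $\alpha(\omega)$, the ratio of signal to noise spectral density for an axion detuned by $\omega$ from the cavity.

The signal enters the cavity together with the noise of its internal loss, which occurs at rate $\kappa$. We normalize the visibility so that $\alpha=1$ when this is the only noise present. The scan rate is then proportional to $R=\int\alpha^2\dif\omega$. A standard quantum-limited haloscope reaches $R_0=16\pi\kappa/27$ when twice overcoupled \cite{malnou}, and the scan rate enhancement is $E=R/R_0$. Passive matching can add only a constant factor, because of the Bode--Fano constraint \cite{fano,chaudhuri}.

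Parametric drives evade this constraint. Squeezing the field that probes the cavity \cite{caves,zheng,malnou} has nearly doubled the scan rate of an axion search \cite{backes}. Wurtz \emph{et al.}\ \cite{wurtz} instead proposed to join the cavity to a readout mode by swapping and entangling interactions with equal rates $g=h$. Their detector, CEASEFIRE, was predicted to reach $E=15.6$ at $h=110\kappa$. A prototype has since demonstrated $E\approx8$, with about 20 projected for a copper cavity \cite{jiang}. In terms of
\begin{equation}
\Lambda=h/\kappa,
\end{equation}
the enhancement of this scheme grows as $\Lambda^{2/3}$, as does that of a related $\mathcal{PT}$-symmetric amplifier \cite{li,chenPT}. The best scaling we know of is due to Chen \emph{et al.}\ \cite{chenPT,chen}, whose $N$-stage chains and trees reach $\Lambda^{2N/(2N+1)}$ with at least $N$ entangling couplers, each driven at rate $h$. Limits are known for a prescribed level of squeezing \cite{shi}. They do not say what a given interaction rate can achieve, since gain and bandwidth both draw on that rate.

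In this article, we determine the best enhancement available at a given total entangling rate. Let $\nu$ be the noise floor of the receiver, in units of the thermal and vacuum noise of its inputs. For fixed $\nu$ and large $\Lambda$ we prove
\begin{equation}
E_{\max}=\frac{\Lambda}{\ln\Lambda+O(1)}\times
\begin{cases}27/4, & \nu>0,\\ 27/2, & \nu=0.\end{cases}
\label{eq:main}
\end{equation}
The upper bound allows any number of modes, couplers and circulators. A single entangling interaction attains it, and for $\nu>0$ no circulator is needed between that interaction and the cavity.

Our receiver combines two established ideas. One is to squeeze the field entering a sensor and amplify the field leaving it \cite{caves,malnou}; bidirectional forms of this idea were recently proposed for gravitational wave detectors \cite{vermeulen,suzuki}. The other is to broaden a parametric amplifier with a Chebyshev ladder \cite{aron,matthaei,naaman,kaufman}. Our contributions are the upper bound, the arrangement in which one coupler performs both operations at the optimal cost, and the proof that the two meet.

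Section~\ref{sec:system} describes the receiver and Sec.~\ref{sec:model} derives its scan rate. Section~\ref{sec:limit} presents the upper bound. Section~\ref{sec:physical} treats the transmission line and other imperfections, and Sec.~\ref{sec:numbers} compares the result with earlier detectors.

\section{A haloscope using one entangling interaction}
\label{sec:system}

The receiver contains two identical ladders of $n$ resonators, with modes $\hat c_k$ and $\hat d_k$, all at one frequency $\omega_{\rm B}$. Neighbors within a ladder are coupled statically at rates $J_k$. A drive at $2\omega_{\rm B}$ entangles the first modes of the two ladders. In the rotating frame,
\begin{multline}
\hat H=i\sum_{k=1}^{n-1}J_k\big(\hat c_{k+1}^\dag\hat c_k+\hat d_{k+1}^\dag\hat d_k-\text{h.c.}\big)\\
+h\big(\hat c_1\hat d_1+\text{h.c.}\big).
\label{eq:H}
\end{multline}
The factor $i$ is a phase convention and can be removed by rephasing the modes.

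The last mode of each ladder couples at rate $\gamma$ to one arm of a quadrature hybrid, as in a balanced amplifier. Port 1 of the hybrid faces the measurement chain and port 2 faces the cavity. The hybrid is matched and reciprocal. It sends the fields entering these ports to the ladders by the matrix $\m U$, and returns the reflected fields by $\m U^T$, where
\begin{equation}
\m U=\frac1{\sqrt2}\begin{pmatrix}1&i\\ i&1\end{pmatrix},\qquad
\m U^T\m U=\begin{pmatrix}0&i\\ i&0\end{pmatrix}.
\end{equation}

Define new modes by $(\hat c_k,\hat d_k)^T=\m U(\hat p_k,\hat q_k)^T$. The static couplings keep their form, and
\begin{equation}
\hat c_1\hat d_1=\tfrac i2\big(\hat p_1^2+\hat q_1^2\big).
\end{equation}
The system therefore separates into two independent single-mode squeezers. The drive adds $-h\hat p_1^\dag$ to $\dif\hat p_1/\dif t$, so it damps the $X$ quadrature of $\hat p_1$ at rate $h$ and antidamps the $Y$ quadrature at the same rate. The same holds for $\hat q_1$. The port fields are
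\begin{equation}
\begin{aligned}
\hat p_{\rm in}&=\hat\xi_{{\rm in},1}, & \hat\xi_{{\rm out},2}&=i\hat p_{\rm out},\\
\hat q_{\rm in}&=\hat\xi_{{\rm in},2}, & \hat\xi_{{\rm out},1}&=i\hat q_{\rm out}.
\end{aligned}
\label{eq:routing}
\end{equation}
Waves heading toward the cavity pass only through $p$, and waves heading away pass only through $q$. Nothing is reflected at either port.

Because of the factor $i$, the field leaving port 2 is squeezed in $Y$, which is the quadrature that $q$ amplifies on the way back. We measure this quadrature, which appears as $X$ at port 1. A change of drive phase rotates both squeezers equally and preserves the alignment.

Between port 2 and the cavity we place the two-mode system of Ref.~\cite{wurtz} with only its swap drive on. The cavity exchanges states at rate $g$ with a readout mode at $\omega_{\rm B}$, which couples to port 2 at rate $\kappa_m$. The detector thus uses one swapping and one entangling interaction, as CEASEFIRE does. The ladders stay fixed while the cavity is tuned.

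\section{Input-output model}
\label{sec:model}

The detector is a cascade of a squeezer, a passive front end containing the cavity, and an amplifier. It is stable whenever the ladders are.

Appendix~\ref{app:ladder} constructs the ladders. For every $n\ge1$, $W>0$ and $a>b>0$, there are rates $J_k$ and $\gamma$ giving a stable ladder with
\begin{equation}
h=\frac{W(\sinh a-\sinh b)}{2\sin(\pi/2n)}
\label{eq:cost}
\end{equation}
and single-quadrature power gain
\begin{equation}
G(\omega)=\frac{\mathcal T_n^2(\omega/W)+\sinh^2 na}{\mathcal T_n^2(\omega/W)+\sinh^2 nb},
\label{eq:gain}
\end{equation}
where $\mathcal T_n$ is the Chebyshev polynomial. The orthogonal quadrature has gain $1/G$. Throughout the band $|\omega|\le W$,
\begin{equation}
G(\omega)\ge G_0=\frac{\cosh^2 na}{\cosh^2 nb}.
\end{equation}

Let $T(\omega)$ be the power transmission from the cavity loss port to port 2, and let $r(\omega)$ be the reflection coefficient of the front end. When $r(-\omega)=r(\omega)^*$, reflection does not mix the quadratures. We take all inputs to have the same thermal occupancy $n_T$ and quote spectral densities in units of $n_T+\frac12$. The noise entering the amplifier is then $1-|r|^2+|r|^2/G$, of which $T$ comes from the cavity. If the subsequent chain adds noise $\nu$,
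\begin{equation}
\alpha=\frac{T}{1-|r|^2+(|r|^2+\nu)/G}.
\label{eq:alpha}
\end{equation}
The half quantum of added noise assumed in Ref.~\cite{wurtz} corresponds to $\nu=1$ at $n_T=0$.

For the swap-coupled front end, $|r|^2=1-T$ and
\begin{equation}
T=\frac{g^2\kappa\kappa_m}{|g^2+(i\omega+\kappa_m/2)(i\omega+\kappa/2)|^2}.
\end{equation}
Within the band, Eq.~\eqref{eq:alpha} gives $\alpha\ge(1+\epsilon/T)^{-1}$ with $\epsilon=(1+\nu)/G_0$. The function $(1+x)^{-2}$ is convex, so Jensen's inequality yields
\begin{equation}
E\ge\frac{27W}{8\pi\kappa}\,\frac1{\big(1+\epsilon\langle T^{-1}\rangle\big)^2},
\label{eq:lower}
\end{equation}
where the brackets denote an average over $|\omega|\le W$. We choose $g=2W/3$ and $\kappa_m=W$. Since $T^{-1}$ is a polynomial, its average is elementary:
\begin{equation}
\langle T^{-1}\rangle=\frac{299W}{720\kappa}+\frac12+\frac{21\kappa}{64W}.
\label{eq:Tavg}
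\end{equation}

To find the scaling, write $\ell=\ln\Lambda$ and take
\begin{equation}
n=\lceil\ell^{3/2}\rceil,\qquad a=\ell/2n,\qquad b=1/n.
\end{equation}
Then $G_0>\Lambda/10$ and $n(\sinh a-\sinh b)=\ell/2+O(1)$. Equation~\eqref{eq:cost} gives $W=2\pi h/[\ell+O(1)]$, so $g<h$ for large $\Lambda$. Equation~\eqref{eq:Tavg} gives $\epsilon\langle T^{-1}\rangle=O(1/\ell)$. Therefore
\begin{equation}
E\ge\frac{27}{4}\,\frac{\Lambda}{\ln\Lambda+O(1)}.
\label{eq:achieve}
\end{equation}

If $\nu=0$, the amplifier is unnecessary. A single ladder with a single-mode drive of rate $2h$ can then feed the front end through an ideal circulator. Equation~\eqref{eq:alpha} still applies and $W$ doubles, which doubles Eq.~\eqref{eq:achieve}. This drive has the same total entangling rate $h$ under the definition we give next.

\section{Limit on the scan rate}
\label{sec:limit}

We now consider any stable network of finitely many modes with a quadratic Hamiltonian that is time independent in a rotating frame. One mode is the axion-sensitive cavity. The ports are Markovian, and all inputs have occupancy $n_T$, so any squeezer counts as part of the network. Swapping interactions, detunings, losses and nonreciprocal passive elements are unrestricted.

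We write the pair-creating part of the Hamiltonian as $\frac12\sum_{jk}(\lambda_{jk}\hat a_j^\dag\hat a_k^\dag+\text{h.c.})$, with $\lambda$ symmetric, and define the total entangling rate
\begin{equation}
h=\tfrac12\tr\sqrt{\lambda^\dag\lambda}.
\label{eq:budget}
\end{equation}
For one two-mode squeezing interaction this is its usual rate. For several it is at most the sum of their rates.

The experimenter may record any set of commuting output quadratures, except at the cavity loss port, and combine them optimally at each frequency. The receiver has noise floor $\nu$ if every normalized combination of records contains at least $\nu$ units of noise that did not come from the cavity loss port. Amplifier noise, detection inefficiency and heterodyne detection each produce such a floor.

Appendix~\ref{app:bound} proves that every such detector satisfies
\begin{equation}
E\le\frac{27\,(2\Lambda+\rho^2)}{4\,k\,\ln\!\big(\tfrac13u\ln u\big)},\qquad u=\theta\rho^2,
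\label{eq:upper}
\end{equation}
for every $\rho$ with $u\ge e^3$. Here $k=\theta=1$ for $\nu=0$, while for $\nu>0$
\begin{equation}
k=2,\qquad\theta=\sqrt{\nu^2+\nu}-\nu.
\label{eq:theta}
\end{equation}
The choice $\rho^2=\Lambda/\ln\Lambda$ makes the logarithm in Eq.~\eqref{eq:upper} equal to $\ln\Lambda+O(1)$. Together with Sec.~\ref{sec:model}, this establishes Eq.~\eqref{eq:main}.

The proof follows a simple accounting. The frequency integral of the logarithm of gain, summed over all independently amplified channels, is limited by $4h$. High visibility over a band of width $2W\gg\kappa$ requires the cavity quadrature conjugate to the signal to be amplified by about $W/\kappa$, as the quantum Cram\'er--Rao bound suggests \cite{miao}. If there is a noise floor, the signal must be amplified by a similar factor to clear it. The commutation relations force these two gains to occupy separate channels, so their costs add. This is the origin of $k=2$. The two squeezers $p$ and $q$ supply exactly these two gains.

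\section{Physical implementation}
\label{sec:physical}

The entangling interaction can be produced by the inductance bridge analyzed in Ref.~\cite{wurtz}. When the bridge provides the inductance of both $\hat c_1$ and $\hat d_1$, the rate derived there becomes $\omega_{\rm B}/4$ times the fractional modulation. For $\omega_{\rm B}/2\pi=5$~GHz and $h/2\pi=11$~MHz, the modulation is $0.9\%$. We neglect processes of higher order in this quantity.

The Josephson circuit must sit outside the magnet, at the end of a transmission line. In CEASEFIRE the line supports standing waves that perturb the readout. Here we can avoid them by omitting the swap stage and running the line directly from port 2 to a cavity port with coupling $\kappa_c$. Port 2 is matched, so the line only delays and attenuates. The ladders must now be tuned with the cavity, and the round-trip carrier phase must be held at a multiple of $\pi$. (The value 15.6 in Ref.~\cite{wurtz} also assumes an optimal line length.)

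Let $\eta$ be the one-way power transmission of the line, and let $T_c=\kappa\kappa_c/[\omega^2+(\kappa+\kappa_c)^2/4]$. Then $T=\eta T_c$ and $|r|^2=\eta^2(1-T_c)$. By Eq.~\eqref{eq:alpha}, the bound \eqref{eq:lower} holds with $T_c$ in place of $T$ and
\begin{equation}
\epsilon=\frac1\eta\Big(1-\eta^2+\frac{1+\nu}{G_0}\Big).
\label{eq:line}
\end{equation}
For $\kappa_c=2W/\sqrt3$,
\begin{equation}
\langle T_c^{-1}\rangle=\frac{W}{\sqrt3\,\kappa}+\frac12+\frac{\kappa}{4\kappa_c}.
\end{equation}
We adopt the line of Ref.~\cite{wurtz}, which has a 300~MHz free spectral range and the same 100~kHz loss rate as the cavity. This gives $\eta^2=e^{-2\pi/3000}$.

Two further imperfections matter. First, a phase error $\delta$ between squeezer and amplifier replaces the squeezed noise $1/G$ by $G^{-1}\cos^2\delta+G\sin^2\delta$. Within the band $G\le\sinh^2na/\sinh^2nb$, which bounds the penalty. Second, the resonators have internal loss. Appendix~\ref{app:loss} treats this to first order.

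\section{Predicted scan rate enhancement}
\label{sec:numbers}

Table~\ref{tab} evaluates Eq.~\eqref{eq:lower} at the operating point of Ref.~\cite{wurtz}, $\Lambda=110$ and $\nu=1$. The entries discard all sensitivity outside the band, and the parameters are not fully optimized. In every row the swap rate $2W/3$ is below $h$.

\begin{table}[t]
\caption{Closed-form lower bounds on $E$ for $h=110\kappa$, $\nu=1$ and lossless ladders. The last two columns refer to the swap-coupled front end and to direct coupling through the lossy line.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$n$ & $a$ & $b$ & $W/\kappa$ & $G_0$ & $E$ (swap) & $E$ (line)\\ \hline
2 & 2.0 & 0.50 & 50.1 & 313 & 41 & 34\\
5 & 0.9 & 0.20 & 82.4 & 851 & 75 & 60\\
10 & 0.5 & 0.15 & 92.9 & 995 & 85 & 66
\end{tabular}
\end{ruledtabular}
\end{table}

The swap column should be compared with idealized models of earlier detectors, which we bound in Appx.~\ref{app:chain}. The two-mode CEASEFIRE model gives $E<26$ at any overcoupling. A chain of matched interactions \cite{chen} whose entangling rates sum to $110\kappa$ gives $E<35$ at any length. Our receiver exceeds both already at $n=2$. As $\Lambda$ grows, its advantage over any chain of fixed length is unbounded. Its advantage over the chain of optimal length is asymptotically at least $\pi e/2\approx4.3$.

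The line column should be compared with the value 15.6 of Ref.~\cite{wurtz}. In the other direction, Eq.~\eqref{eq:upper} with $\rho^2=100$ shows that no receiver of the class in Sec.~\ref{sec:limit} reaches $E=275$ at this operating point.

For $n=5$, a phase error of 1~mrad lowers the bound in the line column from 60 to 53. An internal loss rate of $\kappa/20$ in every auxiliary resonator, or a quality factor of $10^6$ at 5~GHz, lowers the swap column from 75 to about 55. This last number is a first-order estimate.

These designs are demanding. They call for 25--30~dB of squeezing in a linear device, whereas the squeezing usable in present experiments is typically near 4~dB \cite{shaw}. The table also relies on the very low line loss assumed in Ref.~\cite{wurtz}. We have not analyzed hybrid imbalance or amplifier saturation.

\section{Conclusion}

The scan rate enhancement of a linear haloscope with total entangling rate $h$ and a nonzero noise floor is at most $(27/4)\Lambda/[\ln\Lambda+O(1)]$, and one entangling interaction with passive filters attains this value. Additional parametric couplers are therefore not needed to improve on the $\Lambda^{2/3}$ law, and redistributing a fixed total rate among them cannot change the leading term.

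The bound also shows where further gains must be sought. It does not apply to photon counting \cite{lamoreaux}, to time-dependent protocols, to several axion-sensitive modes, or to a receiver colder than the cavity. Nor does it address circuits outside the rotating-wave description, such as the non-Foster network of Ref.~\cite{yi}. Within its scope, the $O(1)$ term in Eq.~\eqref{eq:main} remains undetermined.

\appendix

\section{Ladder construction}
\label{app:ladder}

This appendix gives the classical Chebyshev synthesis \cite{fano,aron} in the form we need. Let $s=i\omega$. The damped quadrature of one ladder, without its port, has characteristic polynomial $P_n$, where
\begin{equation}
P_0=1,\quad P_1=s+h,\quad P_{k+1}=sP_k+J_k^2P_{k-1}.
\label{eq:rec}
\end{equation}
Define $D$ and $F$ by
\begin{equation}
\begin{aligned}
D(s)&=P_n(s)+\tfrac\gamma2P_{n-1}(s),\\
(-1)^nF(-s)&=P_n(s)-\tfrac\gamma2P_{n-1}(s).
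\end{aligned}
\label{eq:DF}
\end{equation}
By Cramer's rule, this quadrature reflects with amplitude $(-1)^nF(-s)/D(s)$. Reversing the sign of $h$ sends $P_k(s)$ to $(-1)^kP_k(-s)$, so the antidamped quadrature reflects with amplitude $(-1)^nD(-s)/F(s)$. Hence $G=|D/F|^2$, and the ladder is stable if all roots of $D$ and $F$ lie in the open left half-plane.

Choose $D$ to be the monic polynomial with roots
\begin{equation}
W(-\sinh a\sin\vartheta_j+i\cosh a\cos\vartheta_j),
\end{equation}
where $\vartheta_j=(2j-1)\pi/2n$ and $j=1,\dots,n$. Choose $F$ in the same way with $b$ in place of $a$. At the roots of $D$ we have $\omega/W=\cos(\vartheta_j-ia)$, so $\mathcal T_n=\pm i\sinh na$. It follows that
\begin{equation}
|D(i\omega)|^2=4(W/2)^{2n}\big[\mathcal T_n^2(\omega/W)+\sinh^2na\big],
\end{equation}
and likewise for $F$. This gives Eq.~\eqref{eq:gain} and shows that $|D|^2-|F|^2$ is a positive constant.

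The coefficients of $s^{n-1}$ in $D$ and $F$ are $d=W\sinh a/\sin(\pi/2n)$ and $f=W\sinh b/\sin(\pi/2n)$. With $\gamma=d+f$, Eq.~\eqref{eq:DF} defines monic real polynomials $P_n$ and $P_{n-1}$. It remains to show that they arise from Eq.~\eqref{eq:rec} with $J_k^2>0$.

For $k=n$ they have two properties. First,
\begin{equation}
P_k(s)P_{k-1}(-s)+P_k(-s)P_{k-1}(s)
\label{eq:wronsk}
\end{equation}
is a nonzero constant, because $|D|^2-|F|^2$ is. Second, $P_k/P_{k-1}$ is positive real, because $|F(-s)/D(s)|<1$ in the right half-plane by the maximum principle.

Suppose both properties hold for some $k\ge2$, and put $\tilde P=P_k-sP_{k-1}$. Removing the pole at infinity from a positive real function leaves a positive real function \cite{brune}, so $\tilde P/P_{k-1}$ is positive real. Expression~\eqref{eq:wronsk} is unchanged when $P_k$ is replaced by $\tilde P$. Thus $\tilde P\ne0$, and the vanishing of the $s^{2k-2}$ coefficient gives $\deg\tilde P\le k-2$. A zero at infinity of a nonzero positive real function is simple and has a positive coefficient \cite{brune}. Therefore $\tilde P=J_{k-1}^2P_{k-2}$, with $J_{k-1}^2>0$ and $P_{k-2}$ monic of degree $k-2$. Both properties now hold for $k-1$.

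The recursion ends at $P_1=s+h$. It preserves the subleading coefficient, so $h=(d-f)/2$, which is Eq.~\eqref{eq:cost}.

\section{Proof of the upper bound}
\label{app:bound}

\subsection{Network and visibility}

Collect the mode quadratures in a vector $x$ and the port quadratures in vectors $\xi_{\rm in}$ and $\xi_{\rm out}$. Up to a passive transformation of the outputs, which we absorb in the choice of records,
\begin{equation}
\begin{gathered}
\dot x=\m Ax+\m B\xi_{\rm in},\qquad \xi_{\rm out}=\xi_{\rm in}-\m B^Tx,\\
\m A=\bm\Omega+\m K-\tfrac12\m B\m B^T.
\end{gathered}
\end{equation}
Let $\bm\sigma$ denote the symplectic form in any dimension. The number-conserving Hamiltonian gives $\bm\Omega$, which is antisymmetric and commutes with $\bm\sigma$. The drives give $\m K$, which is symmetric and anticommutes with $\bm\sigma$. Also $\m B\bm\sigma=\bm\sigma\m B$.

The eigenvalues of $\m K$ are plus and minus the singular values of $\lambda$, so its positive part has $\tr\m K_+=2h$. Let $\bm\Pi$ be the two-row matrix that selects the cavity quadratures. We write $\m B=(\m B_m,\sqrt\kappa\,\bm\Pi^T)$, where $m$ labels all ports other than the cavity loss port.

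With $\bm\chi=(i\omega-\m A)^{-1}$, the scattering matrix is $\m S=1-\m B^T\bm\chi\m B$. The identity $\m A\bm\sigma+\bm\sigma\m A^T=-\m B\bm\sigma\m B^T$ implies $\m S\bm\sigma\m S^\dag=\bm\sigma$. In particular, $\m S$ is invertible.

The records are $\m E^T\xi_{\rm out}$ plus independent noise with spectral matrix $\m N_{\rm add}\succeq0$. The matrix $\m E$ is real, vanishes on the loss port, and satisfies $\m E^T\m E=1$ and $\m E^T\bm\sigma\m E=0$. Write $\m E^T\m S=(\m r,\m t)$, where the two columns of $\m t$ belong to the loss port. The noise floor condition is
\begin{equation}
\m N\equiv\m r\m r^\dag+\m N_{\rm add}\succeq\nu.
\end{equation}

An axion tone enters along the quadrature vector $v=(1,-i)^T$. The optimal combination of records gives
\begin{equation}
\alpha=v^\dag\m Mv,\qquad\m M=\m t^\dag(\m N+\m t\m t^\dag)^{-1}\m t.
\end{equation}
The eigenvalues $m_1,m_2$ of $\m M$ lie in $[0,1]$.

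Any combination of records has a row vector $y=c^\dag\m E^T\m S$ with $y\bm\sigma y^\dag=0$. This vector has equal weight in the two eigenspaces of $\bm\sigma$. The vector $v$ lies in one of them and has $|v|^2=2$. Hence the signal $|c^\dag\m tv|^2$ is at most $|y|^2$, which is at most the noise, and $\alpha\le1$. Since $\m M(-\omega)=\m M(\omega)^*$, we also have $\alpha(\omega)+\alpha(-\omega)=2\tr\m M(\omega)$. Therefore
\begin{equation}
R\le\int(m_1+m_2)\dif\omega.
\label{eq:Rm}
\end{equation}

\subsection{Sum rule}

Fix $\rho\ge1$ and put $\mu=\rho^2\kappa$. We parametrize the inputs by $w=(w_m,w_\ell)$, with $\xi_{\rm in}=(w_m,\rho w_\ell)$. Then $x=\m Xw$, where $\m X=\bm\chi\tilde{\m B}$ and $\tilde{\m B}=(\m B_m,\sqrt\mu\,\bm\Pi^T)$. Define
\begin{equation}
\m Q=2\m K_++\mu\bm\Pi^T\bm\Pi,\qquad\m G=1+\m X^\dag\m Q\m X.
\end{equation}
We claim that
\begin{equation}
\int\frac{\dif\omega}{2\pi}\ln\det\m G\le\tr\m Q=4h+2\mu.
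\label{eq:sum}
\end{equation}
The argument combines Kalman's return-difference identity \cite{kalman} with Bode's integral \cite{bode}.

First note that
\begin{equation}
\m A+\m A^T+\tilde{\m B}\tilde{\m B}^T=2\m K+(\mu-\kappa)\bm\Pi^T\bm\Pi\preceq\m Q.
\label{eq:diss}
\end{equation}
Let $\m C=\m Q^{1/2}$ and $\m L=1+\m C\bm\chi\m C$. Using $\bm\chi+\bm\chi^\dag=-\bm\chi(\m A+\m A^T)\bm\chi^\dag$, we find
\begin{multline}
\m L\m L^\dag-1-\m C\m X\m X^\dag\m C\\
=\m C\bm\chi\big(\m Q-\m A-\m A^T-\tilde{\m B}\tilde{\m B}^T\big)\bm\chi^\dag\m C\succeq0.
\end{multline}
Taking determinants,
\begin{equation}
\det\m G\le|\det\m L|^2=\left|\frac{\det(i\omega-\m A+\m Q)}{\det(i\omega-\m A)}\right|^2.
\end{equation}
The eigenvalues of $\m A$ have negative real parts by stability. Those of $\m A-\m Q$ have nonpositive real parts, since Eq.~\eqref{eq:diss} makes its symmetric part negative semidefinite. For any $z$ and $z'$, the symmetric integral satisfies
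\begin{equation}
\int\frac{\dif\omega}{2\pi}\ln\left|\frac{i\omega-z'}{i\omega-z}\right|^2=|\mathrm{Re}\,z'|-|\mathrm{Re}\,z|.
\end{equation}
Summing over eigenvalues gives $-\tr(\m A-\m Q)+\tr\m A=\tr\m Q$, which proves Eq.~\eqref{eq:sum}.

\subsection{Gain required at one frequency}

We next bound $\det\m G$ from below in terms of $m_1$ and $m_2$. Define
\begin{equation}
\m Z=\rho^2\,\m t^\dag\big(\m N+\m t\m t^\dag/\rho^2\big)^{-1}\m t.
\end{equation}
This equals $\rho^2\m M[1-(1-\rho^{-2})\m M]^{-1}$, so its eigenvalues are
\begin{equation}
z_j=\frac{\rho^2m_j}{1-m_j+m_j/\rho^2}.
\end{equation}
The noise floor condition gives $\rho^2\m t^\dag\m t\succeq\nu\m Z$.

The inputs $w$ produce the records $\m Yw$, with $\m Y=(\m r,\rho\m t)$. Taking the real part of $x^\dag(i\omega x-\m Ax-\tilde{\m B}w)=0$ gives
\begin{multline}
|\xi_{{\rm out},m}|^2=|w_m|^2+2x^\dag\m Kx-\kappa|\bm\Pi x|^2\\
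+2\sqrt\mu\,\mathrm{Re}\big(w_\ell^\dag\bm\Pi x\big).
\end{multline}
The last term is at most $|w_\ell|^2+\mu|\bm\Pi x|^2$. Hence $\m G\succeq\m Y^\dag\m Y$, in addition to $\m G\succeq1$.

We factor $\det\m G=\Delta_1\Delta_2$, where $\Delta_1$ is the determinant of $\m G$ compressed to $\ker\m Y$ and $\Delta_2$ is that of the Schur complement.

For $w\perp\ker\m Y$, the quadratic form of the Schur complement is the minimum of $(w+w_0)^\dag\m G(w+w_0)$ over $w_0\in\ker\m Y$. It is therefore at least $|w|^2$ and at least $|\m Yw|^2$. Now $\m Y\m Y^\dag\succeq\rho^2\m t\m t^\dag$, and $\rho^2\m t^\dag\m t\succeq\nu\m Z$. Monotonicity of ordered eigenvalues then gives
\begin{equation}
\Delta_2\ge\prod_j\max(1,\nu z_j).
\label{eq:D2}
\end{equation}

To bound $\Delta_1$, consider the inputs given by the columns of
\begin{equation}
\m V=\begin{pmatrix}\bm\sigma\m r^\dag\\ \bm\sigma\m t^\dag/\rho\end{pmatrix}.
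\end{equation}
They correspond to $\xi_{\rm in}=\bm\sigma\m S^\dag\m E$, so they are linearly independent and produce $\xi_{\rm out}=\bm\sigma\m E$. This has two consequences. The records vanish, since $\m Y\m V=\m E^T\bm\sigma\m E=0$. The output at the loss port also vanishes, so the input-output relation there gives $\sqrt\kappa\,\bm\Pi\m X\m V=\bm\sigma\m t^\dag$. Thus
\begin{equation}
\m V^\dag\m G\m V\succeq\m V^\dag\m V+\rho^2\m t\m t^\dag,
\end{equation}
while $\m V^\dag\m V=\m r\m r^\dag+\m t\m t^\dag/\rho^2\preceq\m N+\m t\m t^\dag/\rho^2$. Because $\m G\succeq1$, compressing to a smaller subspace cannot increase its determinant. Therefore
\begin{equation}
\Delta_1\ge\frac{\det\m V^\dag\m G\m V}{\det\m V^\dag\m V}\ge\det(1+\m Z)=\prod_j(1+z_j).
\label{eq:D1}
\end{equation}

\subsection{Combining the bounds}

For all $z\ge0$,
\begin{equation}
(1+z)\max(1,\nu z)\ge(1+\theta z)^k.
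\label{eq:scalar}
\end{equation}
This is an equality for $\nu=0$. For $\nu>0$, Eq.~\eqref{eq:theta} gives $2\theta+\theta^2/\nu=1$, which proves it for $z\le1/\nu$. For larger $z$ it follows because $z(1+z)/(1+\theta z)^2$ is increasing when $\theta\le1$.

Now let $u=\theta\rho^2\ge e^3$ and $L=\ln(\frac13u\ln u)$, so that $L\ge\ln u$ and $\rho^2\ge u$. We claim that
\begin{equation}
\ln(1+\theta z_j)\ge m_jL.
\label{eq:linear}
\end{equation}
For $m=m_j>0$, this is equivalent to
\begin{equation}
\frac{1-m}{m}\big(e^{mL}-1\big)+\frac{e^{mL}-1}{\rho^2}\le u.
\end{equation}
Expand the first term in powers $L^p$, and use $(1-m)m^{p-1}\le1/p\le2/(p+1)$. This bounds it by $2e^L/L\le2u/3$. The second term is at most $e^L/u=\frac13\ln u\le u/3$, which proves the claim.

Equations~\eqref{eq:D2}--\eqref{eq:linear} give $\ln\det\m G\ge kL(m_1+m_2)$. With Eqs.~\eqref{eq:Rm} and \eqref{eq:sum},
\begin{equation}
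R\le\frac{2\pi(4h+2\mu)}{kL}.
\end{equation}
Dividing by $R_0$ yields Eq.~\eqref{eq:upper}.

\section{Internal loss of the resonators}
\label{app:loss}

Give every auxiliary resonator a loss rate $\kappa_i$, and work to first order in $\kappa_i$. The loss port of ladder mode $k$ reaches the squeezer output with amplitude
\begin{equation}
\sqrt{\kappa_i\gamma}\,J_k\cdots J_{n-1}\,P_{k-1}(s)/D(s),
\end{equation}
up to a sign. For the amplifier, the amplitude referred to its input is the same expression at $-s$. Each stage therefore adds noise $\kappa_i\tau$, where $\tau$ is the energy that a unit incident flux stores in the damped ladder.

Regard the damping $h$ as a second port. The damped ladder is then a lossless two-port, with reflection $\pm F(-s)/D(s)$ and transmission proportional to $1/D(s)$. Its stored energy equals the power-weighted group delay, as follows from $\m S^\dag\partial_\omega\m S=-i\m B^T\bm\chi^\dag\bm\chi\m B$. Hence
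\begin{equation}
\tau=\tau_D+\tau_F/G,
\end{equation}
where $\tau_D=\partial_\omega\arg D(i\omega)$ and $\tau_F=\partial_\omega\arg F(i\omega)$.

Loss also shifts $s$ by $\kappa_i/2$. This lowers the transmitted input noise of the squeezer, and raises the input-referred detection noise by $\nu\kappa_i(\tau_D+\tau_F)/G$. For $\nu=1$, the ladders thus increase $1/\alpha$ by at most $\kappa_i[2\tau+(\tau_D+\tau_F)/G]/T$.

Summing the Lorentzian contributions of the roots of $D$ at $\omega=W\cos\varphi$ gives
\begin{equation}
W\tau_D=2\sum_{j\ \rm odd}\frac{e^{-ja}}{\sin(j\pi/2n)}\,\frac{\sin j\varphi}{\sin\varphi}.
\end{equation}
For the $n=5$ design, $|\sin j\varphi/\sin\varphi|\le j$ gives $W\tau_D<3.3$. Bounding each Lorentzian by its peak gives $W\tau_F<50$. The ladders therefore add less than $6.8\,\kappa_i\langle T^{-1}\rangle/W\approx2.9\,\kappa_i/\kappa$ to $\langle1/\alpha\rangle$.

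The readout mode adds $\kappa_i\langle\omega^2+\kappa^2/4\rangle/(g^2\kappa)\approx0.75\,\kappa_i/\kappa$. For $\kappa_i=\kappa/20$, the factor $1+\epsilon\langle T^{-1}\rangle$ in Eq.~\eqref{eq:lower} rises from 1.08 to about 1.27, giving $E\approx55$.

\section{Chains of matched interactions}
\label{app:chain}

Consider $N$ links in series \cite{chen}, with matched rates $g_j=h_j$ that sum to $h$. The auxiliary modes are lossless, and the last one has a measurement port of rate $\gamma$. The case $N=1$ is the two-mode CEASEFIRE model. Each link passes the signal quadrature forward at rate $2h_j$, and measurement noise is reflected with unit magnitude. Thus
\begin{equation}
\frac1\alpha=1+\frac{(1+\nu)\,\omega^{2N-2}(\omega^2+\frac{\kappa^2}4)(\omega^2+\frac{\gamma^2}4)}{\kappa\gamma\prod_j(2h_j)^2}.
\end{equation}
Using $\omega^2+\gamma^2/4\ge\gamma|\omega|$ and the inequality of arithmetic and geometric means, we obtain $1/\alpha\ge1+|\omega/\omega_N|^{p}$. Here $p=2N+1$ and
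\begin{equation}
\omega_N=\left[\frac{\kappa\,(2h/N)^{2N}}{1+\nu}\right]^{1/p}.
\end{equation}
Integration gives
\begin{equation}
R\le2\omega_N\,\frac{(1-1/p)\,\pi/p}{\sin(\pi/p)}\le2\omega_N.
\end{equation}

For $\Lambda=110$ and $\nu=1$, the first inequality gives $E<25.1$, $34.4$, $34.3$ and $31.9$ for $N=1,\dots,4$. For $N=5$ and $6$, $\omega_N<30\kappa$. For $N\ge7$, $\omega_N\le\max(\kappa,2h/N)<31.5\kappa$. Hence $E<35$ for all $N$.

For large $\Lambda$, $\omega_N$ is greatest at $N\simeq\frac12\ln\Lambda$, where $2\omega_N=(8/e+o(1))\,h/\ln\Lambda$. Equation~\eqref{eq:achieve} corresponds to $R=(4\pi+o(1))\,h/\ln\Lambda$, which is larger by the factor $\pi e/2$.

\end{document}
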